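\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\be}{\mathbf e}
\newcommand{\sg}{\mathsf g}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\NP}{\operatorname{NP}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vG}{v_{\mathrm G}}
\newcommand{\wG}{\widehat G}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
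\newtheorem*{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Local Ghost Theorem Modulo $p$ and $p^2$\\ in the Tr\`es Ramifi\'ee Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. We show that the characteristic series of $U_p$ attached to a projective-augmented module of tr\`es ramifi\'e type is congruent modulo $p$, relative to its Newton polygon, to a power of the Fredholm determinant of an explicit Cauchy matrix. The modulus $p$ is optimal. For $p\geq5$ and a primitive module, the congruence lifts to one modulo $p^2$ after the matrix is twisted by a single constant, the derivative of the ordinary eigenvalue in weight two. These results determine the leading term of every eigenvalue. They contain Wang's local ghost theorem, and they need neither $p\geq11$, nor multiplicity one, nor a condition on the residual $\GL_2(\Q_p)$-representation.
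\end{abstract}

\tableofcontents

\section{Introduction}

The ghost conjecture of Bergdall and Pollack \cite{BP} predicts the $p$-adic valuations of the eigenvalues of $U_p$ on overconvergent modular forms. Being a statement about Newton polygons, it gives no information on the unit parts of these eigenvalues.

In the local setting of Liu, Truong, Xiao, and Zhao \cite{LTXZ1}, a projective-augmented module and a relevant character give rise to a characteristic series $C(w,T)$ and a ghost series $G(w,T)$, where $w$ runs over the open unit disc $\fm\subset\Cp$. They proved that the two Newton polygons agree when $p\geq11$ and the module is primitive of type $\operatorname{Sym}^a\otimes\det^b$ with $2\leq a\leq p-5$ \cite[Theorem~1.6]{LTXZ2}. Wang extended their method to the tr\`es ramifi\'e extensions $\bar\rho$ of $1$ by $\omega$, whose Serre weight is the Steinberg representation.

\begin{introtheorem}[Wang, {\cite[Theorem~1.1]{Wang}}]
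For $p\geq11$, a primitive projective-augmented module of type $\bar\rho$, and any character $\omega^{-s}\times\omega^s$, the series $C(w,-)$ and $G(w,-)$ have the same Newton polygon at every $w\in\fm$.
\end{introtheorem}

The problem of finding the leading terms of the eigenvalues is raised, for generic types, in \cite[Remark~1.8(1)]{LTXZ2}. In this paper we solve it for the tr\`es ramifi\'e type. We also go past the leading term, and approximate $C$ as closely as any series depending only on $\bar\rho$ can.

We work with \emph{Steinberg modules} $H$, defined in Section~\ref{sec:setup}. Such a module has a multiplicity $M$ and signs $\eta_1,\ldots,\eta_M\in\{\pm1\}$. Every module of type $\bar\rho$ gives one, with all signs equal to $1$. Fix $0\leq s\leq p-2$. On the disc $v(w)\geq1$ we use the coordinate $y\in\cO_{\Cp}$ defined by
\[
 w=\exp(pr)-1,\qquad r=k-2=2s+(p-1)(y-1).
\]
For $i\geq1$ put $a_i=s+(i-1)(p-1)$, $x_i=y+1-2i$, and
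\begin{equation}\label{eq:lambda}
 \lambda_i(y)=p^{a_i}\prod_{j=1}^{a_i}\frac{x_i-j}{px_i+j}.
\end{equation}
For $\cL$ in the coefficient ring $\cO$, the \emph{refined ghost series} is
\begin{equation}\label{eq:cauchy}
 \wG_\cL(y,T)=\det\left(\delta_{ij}-\frac{\kappa_i\,T}{y+1-i-j}\right)_{i,j\geq1},
 \qquad
 \kappa_i=\exp(p\cL x_i)\,\lambda_i\,x_i\binom{y-i}{i-1}^2 .
\end{equation}
For the region $v(w)<1$ we put
\[
 b_i=a_i-\lfloor a_i/p\rfloor,\qquad
 \beta_i=\frac{(-1)^s\,w^{b_i}}{(a_i-p\lfloor a_i/p\rfloor)!}.
\]
Let $N_w(\cdot)$ be the function whose graph is $\NP(G(w,-))$. We say that two series in $T$ \emph{agree to precision $e$} at $w$ if, for every $n$, their coefficients of $T^n$ differ by an element of valuation at least $M\,N_w(n/M)+e$.

\begin{theorem}[Refined local ghost theorem]\label{thm:main}
Let $p$ be odd and let $H$ be a Steinberg module with signs $\eta_1,\ldots,\eta_M$.
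\begin{enumerate}[label=(\arabic*)]
\item For every $w\in\fm$, the polygon $\NP(C_H(w,-))$ is $\NP(G(w,-))$ stretched in both directions by $M$.
\item If $v(w)\geq1$, then $C_H$ and $\prod_j\wG_0(y,\eta_jT)$ agree to precision $1$. If $v(w)<1$, then $C_H$ and $\prod_j\prod_i(1-\eta_j\beta_iT)$ agree to precision $\min\{v(w),1-v(w)\}$.
\item If $p\geq5$, there are $\cL_1,\ldots,\cL_M\in\cO$, independent of $s$ and $w$, such that $C_H$ and $\prod_j\wG_{\cL_j}(y,\eta_jT)$ agree to precision $2$ whenever $v(w)\geq1$. If $M=1$ and $\eta_1=1$, one may take
\[
 \cL_1=\frac1p\,\frac{d}{dy}\operatorname{tr}(U_p)\Big|_{s=0,\ y=1}.
\]
\item The precision $1$ in \textup{(2)} is optimal. If $M=1$ and $0\neq c\in\cO$, there is a Steinberg module $H'$ with $H'/cH'\cong H/cH$ such that, at $y=0$, the series $C_H$ and $C_{H'}$ agree to no precision greater than $1+v(c)$.
\end{enumerate}
\end{theorem}

In (4), $v(c)$ can be made positive and arbitrarily small by enlarging $\cO$, and then $H$ and $H'$ have the same residual type. The constant in (3) is congruent modulo $p$ to $1/p$ times the derivative of the ordinary eigenvalue at weight two. For modular forms, Greenberg and Stevens \cite{GS} identify this derivative with a multiple of the $L$-invariant.

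\begin{corollary}\label{cor:eigen}
The nonzero eigenvalues of $U_p$ at $w$ can be matched with the reciprocal roots of the explicit series in Theorem~\ref{thm:main}(2) so that all quotients lie in $1+\fm$.

Suppose that $v(w)\geq1$ and that $i-1$ and $i$ are both vertices of the ghost polygon. Then the $M$ eigenvalues of the $i$-th slope are $\eta_j\lambda_i(y)$ up to factors in $1+\fm$. If also $M=1$, the quotient of this eigenvalue by the corresponding reciprocal root lies in $1+p\cO_{\Cp}$ for the series in \textup{(2)}, and in $1+p^2\cO_{\Cp}$ for the series in \textup{(3)}.
\end{corollary}

Here is a numerical illustration, not used below. Take $p=11$ and the residual representation of Ramanujan's cusp form. The congruence $\tau(11)\equiv34\pmod{11^2}$, read at $s=0$ and $y=2$, gives $\cL\equiv3$. At $s=1$ and $y=3$ the formula then predicts that the level one eigenform of weight $24$ congruent to $\sum n\tau(n)q^n$ has $T_{11}$-eigenvalue $\equiv11\cdot67/23\equiv495\pmod{11^3}$. A direct computation of $T_{11}$ confirms this.

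The new ingredient is that at each classical weight the spectral curve has two points of high multiplicity, coming from the $p$-newforms with the two Atkin--Lehner signs. These multiplicities impose linear conditions on the coefficients of $C$. We show that \eqref{eq:cauchy} satisfies them exactly, and that they determine an integral solution modulo $p$.

The bound for minors follows the plan of \cite[Sections~3--6]{LTXZ2} and \cite[Section~5]{Wang}, which combines corank, interpolation, and induction on the size. We replace their Mahler basis estimates by an Artin--Hasse substitution, and we do not use the classification of near-Steinberg ranges. Apart from standard facts, the only result quoted in the proofs is the integrality statement \eqref{eq:integral}.

Explicit hypergeometric formulae for a $U_p$-matrix go back to Buzzard and Calegari \cite{BC}, for $p=2$ and level one. For $a_i<p$, the function $\lambda_i/p^{a_i}$ reduces modulo $p$ to $\pm\binom{r-a_i}{a_i}$, and binomial coefficients of this shape occur in the work on small slopes in \cite{BGR,Ghate}. The search for an exact solution as a sum over partitions was suggested by the expansions of tau functions in \cite{GIL}.

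We do not prove (3) for $p=3$, and we do not treat other Serre weights. For $p=2$ even (1) is false; see Remark~\ref{rem:two}.

\section{Notation and representation-theoretic input}\label{sec:setup}

\begin{enumerate}[label=(\arabic*)]
\item The prime $p$ is odd and $\nu=(p-1)/2$. The coefficient field $E$ is a finite extension of $\Q_p$ containing $p^{1/2}$, with integers $\cO$ and uniformizer $\varpi$. We normalize $v(p)=1$.

\item Put $K_p=\PGL_2(\Z_p)$. Let $K_1$ be its first congruence subgroup and $\Iw=I_1\rtimes\Delta$ its upper Iwahori subgroup, with $I_1$ pro-$p$ and $\Delta$ the diagonal Teichm\"uller subgroup. Put $\Lambda=\cO[\![I_1]\!]$, with augmentation ideal $\mathfrak J$. Let $\Pi=\mat01p0$, and write $\xi^\Pi=\Pi^{-1}\xi\Pi$ for $\xi\in\Lambda$. The group $\PGL_2(\Q_p)$ is the amalgam of $K_p$ and $\langle\Iw,\Pi\rangle$ along $\Iw$.

\item A \emph{Steinberg module of multiplicity $M$} is a finite projective right $\cO[\![K_p]\!]$-module $H$, with a continuous extension of the action to $\PGL_2(\Q_p)$, whose $K_1$-coinvariants modulo $\varpi$ are $M$ copies of the Steinberg representation $\St$ of $\PGL_2(\mathbb F_p)$. It is \emph{primitive} if $M=1$. As a $K_p$-module, $H$ is isomorphic to $P^{\oplus M}$, where $P$ is the projective envelope of $\St$.

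\item We have $\cO\langle w/p\rangle=\cO\langle y\rangle$ and $r-2a_i=(p-1)x_i$. Let $\vG$ be the Gauss valuation on the fraction field of $E\langle y\rangle$. Congruences between functions of $y$ refer to $\vG$. Put $B(n)=b_1+\cdots+b_n$, and note that $b_{i+1}-b_i\geq p-2$.

\item Let $\chi(\alpha)=\omega(\alpha)^s\langle\alpha\rangle^{r/2}$ on $\Z_p^\times$, where $\langle\alpha\rangle=\alpha/\omega(\alpha)$. Write $\det^\flat$ for the unit part of the determinant. An integral matrix $\sg=\mat\alpha\beta\gamma\delta$ with $p\mid\gamma$, $p\nmid\delta$ and nonzero determinant acts on $\cO\langle y\rangle\langle z\rangle$ by
\[
 (f|\sg)(z)=\chi\bigl(\delta^2/{\det}^\flat\sg\bigr)\,(1+\gamma z/\delta)^r\,
 f\Bigl(\frac{\alpha z+\beta}{\gamma z+\delta}\Bigr).
\]
Overconvergent forms are the continuous $\Iw$-equivariant maps $\phi$ from $H$ to this space. With $k_j=\mat011j$, so that $k_j\Pi=\mat p0{pj}1$, we have
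\begin{equation}\label{eq:Up}
 (U_p\phi)(h)=\sum_{j=0}^{p-1}\phi(h\Pi k_j^{-1})\,|\,(k_j\Pi).
\end{equation}

\item Write $C_H=\det(1-TU_p)=\sum_nc_n(-T)^n$. Computing this determinant in a Mahler basis shows that
\begin{equation}\label{eq:integral}
 c_n\in\cO[\![w]\!];
\end{equation}
see \cite[Proposition~2.17 and Theorem~3.16]{LWX} and \cite[Section~2.10 and Lemma~2.14]{LTXZ1}. This defines $C_H$ at all $w\in\fm$.

\item The classical weights that define the ghost series are the points $y=d\in\Z_{\geq1}$. For such a point put
\[
 R=R_d=s+\nu(d-1)=r/2,\qquad \sigma_d=(-1)^sp^R,
\]
and let $w_d$ be the value of $w$. The formula
\begin{equation}\label{eq:classical}
 f|\sg=\chi({\det}^\flat\sg)^{-1}(\gamma z+\delta)^rf\Bigl(\frac{\alpha z+\beta}{\gamma z+\delta}\Bigr)
\end{equation}
extends the action on $V=E[z]^{\leq r}$ to $\GL_2(\Q_p)$. Let $d^{\Iw}$ and $d^{\mathrm{ur}}$ be the dimensions of $\operatorname{Hom}_{\Iw}(P,V)$ and $\operatorname{Hom}_{K_p}(P,V)$. The ghost series is $G=\sum_n g_nT^n$, where
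\[
 g_n=\prod_d(w-w_d)^{m_n(d)},\qquad
 m_n(d)=\max\bigl\{0,\min\{n-d^{\mathrm{ur}},\,d^{\Iw}-d^{\mathrm{ur}}-n\}\bigr\}.
\]
\end{enumerate}

\begin{proposition}\label{prop:basis}
A Steinberg module has a $\Lambda$-basis $\be_1,\ldots,\be_M$, fixed by $\Delta$, with $\be_j\Pi=-\eta_j\be_j$ for some signs $\eta_j$. Conversely, any $\Delta$-fixed $\Lambda$-basis of $P^{\oplus M}$ and any signs define a Steinberg module by $(\be_j\xi)\Pi=-\eta_j\be_j\xi^\Pi$.
\end{proposition}

\begin{proof}
The ring $\Lambda$ is local, so $H$ is free over it. The $I_1$-coinvariants of $\St$ form a line with trivial $\Delta$-action. Hence $H/H\mathfrak J\cong\cO^M$, with trivial $\Delta$-action. Diagonalize the involution $\Pi$ on this quotient and lift the eigenvectors. Then apply the appropriate idempotents of $\langle\Delta,\Pi\rangle$, a group of order $2(p-1)$. Nakayama's lemma shows that the result is a basis. The converse follows from the description of $\PGL_2(\Q_p)$ as an amalgam.
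\end{proof}

Evaluation at the $\be_j$ identifies forms with $M$-tuples of series in the monomials $z^{a_i}$.

\begin{remark}
A module of type $\bar\rho$ in the sense of \cite[Section~2]{Wang} has the form $H\widehat\otimes\cO[\![1+p\Z_p]\!]$. After the unramified normalization made there, $H$ is a Steinberg module. The second factor contributes the twist $\langle\det\rangle^{-r/2}$, which we have included in $\chi$, so the characteristic series are the same. The residual condition imposed there forces all signs to be $1$, by the proof of \cite[Proposition~2.2]{Wang}. We make no other use of that condition.
\end{remark}

\section{Dimensions and the refined ghost series}

The following formulae agree with \cite[Propositions~3.1 and~3.2]{Wang}. We include a proof valid for all odd $p$.

\begin{proposition}\label{prop:dim}
At $y=d$ we have $d^{\Iw}=d$ and $d^{\mathrm{ur}}=u_d:=\lceil(d-1-s)/(p+1)\rceil$. Moreover $D_d:=d-2u_d\geq0$, and
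\begin{equation}\label{eq:newrange}
 u_d<i\leq d-u_d\iff \tfrac{p+1}2\,|d+1-2i|\leq R_d .
\end{equation}
\end{proposition}

\begin{proof}
We have $a_i\leq r$ exactly when $i\leq d$, which gives $d^{\Iw}$. The number $d^{\mathrm{ur}}$ is the multiplicity of $\St$ in the reduction of $V$. Let $T_0$ and $T_1$ be split and nonsplit maximal tori of $\PGL_2(\mathbb F_p)$. A comparison of characters gives $\operatorname{Ind}_{T_0}1-\operatorname{Ind}_{T_1}1=2\,\St$, and these representations are projective. Thus $2d^{\mathrm{ur}}$ is the difference between the dimensions of the invariants of the two tori.

For $T_0$ the dimension is $d$. For $T_1$ it is the number of $0\leq j\leq r$ with $(p^2-1)\mid r+(p-1)j-(p+1)s$. These are the integers $j=s+1-d+(p+1)n$ with $u_d\leq n\leq d-1-u_d$. Since $u_d\leq\lceil(d-1)/4\rceil\leq d/2$, there are $d-2u_d$ of them. Finally, for $2i\leq d+1$ both sides of \eqref{eq:newrange} say that $(p+1)(i-1)\geq d-1-s$, and both sides are invariant under $i\mapsto d+1-i$.
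\end{proof}

Put $\Gamma_n=\lambda_1\cdots\lambda_n$, and consider the closed subrings
\[
 \cR_1=\cO+p\,\cO\langle y\rangle,\qquad \cR_2=\cO+p\,\cO y+p^2\cO\langle y\rangle
\]
of $\cO\langle y\rangle$. Both contain $\cO[\![w]\!]$.

\begin{proposition}\label{prop:Gamma}
We have $\vG(\lambda_i)=b_i$ and $\deg g_n=B(n)$. The quotient $g_n/\Gamma_n$ is a unit of $\cO\langle y\rangle$. It lies in $\cR_1$, and in $\cR_2$ if $p\geq5$.
\end{proposition}

\begin{proof}
We can write
\begin{equation}\label{eq:lambdafactor}
 \lambda_i=\frac{\prod_{j=1}^{a_i}p(x_i-j)}{\prod_{j=1}^{\lfloor a_i/p\rfloor}p(x_i+j)\ \prod_{j\leq a_i,\ p\nmid j}(px_i+j)} .
\end{equation}
This gives $\vG(\lambda_i)=b_i$. Since $\lfloor a_i/p\rfloor\leq i-1$, the zeros and poles of $\lambda_i$ in the closed unit disc are positive integers, and the poles lie in $[i,2i-2]$.

At $y=d$ put $a=d+1-2i$, so that $a_i=R-\nu a$. There is a zero if $1\leq a\leq a_i$, and a pole if $1\leq-pa\leq a_i$. By \eqref{eq:newrange}, these occur exactly when $u_d<i\leq d-u_d$, with $a>0$ and $a<0$ respectively. Hence $\Gamma_n$ has order $m_n(d)$ at $d$, and $\deg g_n=B(n)$.

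It follows that $g_n/\Gamma_n$ is a product of factors $px_i+j$ with $p\nmid j$ and of factors
\[
 \frac{w-w_d}{p(y-d)}=(1+w_d)(p-1)\sum_{j\geq0}\frac{(p(p-1)(y-d))^j}{(j+1)!}.
\]
Each of them is a unit and lies in the stated rings.
\end{proof}

In particular, for $y\in\cO_{\Cp}$ the ghost polygon is the lower convex hull of the points $(n,v(\Gamma_n(y)))$. We write $N_y$ for $N_w$ in this case.

\begin{notation}\label{not:local}
Fix $d\geq1$ and put $Y=y-d$. The \emph{height} of an index $n\geq0$ is $|2n-d|$. If $n$ has height $K\leq D_d$, then $m_n(d)=(D_d-K)/2$. Put
\[
 \mu=\sigma_d\prod_{c=1}^R\frac{c-Y}{c+pY},\qquad \Gamma_n^\circ=\Gamma_n\mu^{-n}.
\]
If $d$ is odd, then $\lambda_{(d+1)/2}=\mu$, so the two indices of height $1$ have the same $\Gamma^\circ_n$. For $L\geq2$ with $L\equiv d\pmod2$, put $a=L-1$, $A=(p+1)a/2$, and
\[
 \theta_L^-=\mu/\lambda_{(d+1-a)/2}\quad(L\leq d),\qquad \theta_L^+=\lambda_{(d+1+a)/2}/\mu .
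\]
Moving from height $L-2$ to height $L$ multiplies $\Gamma_n^\circ$ by $\theta_L^-$ on the left of $d/2$, and by $\theta_L^+$ on the right. Finally put
\[
 \tau_L=1+\lfloor\log_p(L-1)\rfloor,\qquad e_L=\max\{v(c):R-A<c\leq R+A\},
\]
and $\tau_1=e_1=0$. Both are nondecreasing in $L$, and $e_L\geq\tau_L$ because $2A>p^{\tau_L}$. By \eqref{eq:newrange}, $e_L$ is finite exactly when $L\leq D_d$. A superscript $d$ is added when needed. For a formal Laurent series we write $v_t(\sum_j\alpha_jY^j)=\inf_j(v(\alpha_j)+jt)$.
\end{notation}

Since $\tau_L\leq\lfloor L/2\rfloor$, we have
\begin{equation}\label{eq:tau}
 L-1-\tau_L\geq1+\lfloor L/9\rfloor\qquad(L\geq3).
\end{equation}

\begin{lemma}\label{lem:theta}
\begin{enumerate}[label=(\arabic*)]
\item For every integer $t\geq\tau_L$, we have $v_t(\theta_L^\pm)\geq L-1-\tau_L+\min\{t,e_L\}-t$.
\item If $L\leq D_d$, then $\theta_L^\pm$ is $\pm\vartheta_LY^{-1}$ times a product of factors $(1-Y/\zeta)^{\pm1}$ with $v(\zeta)\leq e_L$. Here $\vartheta_L\in\Q^\times$, and
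\[
 \rho_L:=v(\vartheta_L)=\nu a+\sum_{R-A<c\leq R+A}v(c)-v\bigl((a-1)!\,(pa)!\bigr)\geq\nu(L-1)+e_L-\tau_L .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Cancelling common factors in \eqref{eq:lambda} gives
\begin{align*}
 \theta_L^-&=p^{\nu a}\,\frac{\prod_{R-A<c\leq R}(c-Y)\prod_{R<c\leq R+A}(c+pY)}{\prod_{-a<c\leq0}(c-Y)\prod_{0<c\leq pa}(c+pY)},\\
 \theta_L^+&=p^{\nu a}\,\frac{\prod_{R-A<c\leq R}(c+pY)\prod_{R<c\leq R+A}(c-Y)}{\prod_{-pa<c\leq0}(c+pY)\prod_{0<c\leq a}(c-Y)}.
\end{align*}
The two denominators have lowest terms $(-1)^a(a-1)!(pa)!\,Y$ and $(-1)^{a-1}(a-1)!(pa)!\,Y$. Their nonzero roots have valuation less than $\tau_L$. For each numerator, $v_t$ is at least
\[
 \sum_c\min\{v(c),t\}=\sum_{j=1}^t\#\{c\in(R-A,R+A]:p^j\mid c\}.
\]
The interval contains $(p+1)a$ integers, so the $j$-th count is at least $\lfloor(a-1)/p^j\rfloor+\lfloor pa/p^j\rfloor$. The counts with $j\leq\tau_L$ therefore add up to at least $v((a-1)!(pa)!)$. Each count with $\tau_L<j\leq e_L$ is at least one. Both assertions follow.
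\end{proof}

The next definition records the singularities that $p$-newforms produce on the spectral curve.

\begin{definition}
Let $\Phi=\sum_n\varphi_n(-T)^n$ with $\varphi_n\in E\langle y\rangle$ and $\vG(\varphi_n)/n\to\infty$. We call $\Phi$ \emph{Steinberg at $d$} if, as a function of $(y,T)$, it vanishes to order at least $\lceil D_d/2\rceil$ at $(d,1/\sigma_d)$ and to order at least $\lfloor D_d/2\rfloor$ at $(d,-1/\sigma_d)$.
\end{definition}

A determinant vanishes at a point to order at least its corank there. So $\det(1-T\cU(y))$ is Steinberg at $d$ whenever $\sigma_d$ and $-\sigma_d$ have geometric multiplicities at least $\lceil D_d/2\rceil$ and $\lfloor D_d/2\rfloor$ for $\cU(d)$.

The \emph{excess} of an index set $\{i_1<\cdots<i_n\}$ is $\sum_j(i_j-j)$. Let $\hat c_{n,\ell}$ be the sum of the principal minors of $(\kappa_i/(y+1-i-j))$ of size $n$ and excess $\ell$, with $\hat c_{n,\ell}=0$ unless $\ell\in\Z_{\geq0}$. The meaning of \eqref{eq:cauchy} is
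\[
 \wG_\cL=\sum_n\hat c_n(-T)^n,\qquad \hat c_n=\sum_\ell\hat c_{n,\ell}.
\]

\begin{proposition}\label{prop:cauchy}
\begin{enumerate}[label=(\arabic*)]
\item We have $\hat c_{n,0}=\exp(p\cL n(y-n))\,\Gamma_n$. For $\ell\geq1$ we have $\vG(\hat c_{n,\ell}/\Gamma_n)\geq p-2$, and this valuation tends to infinity with $\ell$.
\item Each $\hat c_{n,\ell}$ lies in $E\langle y\rangle$, and $\wG_\cL$ is Steinberg at every $d$.
\item For every $d\geq1$ and $f\in\Z$, the polynomial $\sum_{n^2-nd+2\ell=f}\hat c_{n,\ell}(-T)^n$ is Steinberg at $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Cauchy's formula, the principal minor indexed by $S$ is
\[
 \prod_{i\in S}\kappa_i\cdot\frac{\prod_{i<j\in S}(j-i)^2}{\prod_{i,j\in S}(y+1-i-j)} .
\]
The quotient of the leading minors of sizes $i$ and $i-1$ is thus $\exp(p\cL x_i)\lambda_i$, which gives $\hat c_{n,0}$. If $S$ has excess $\ell$, Frobenius's degree formula shows that $\ell!\prod_{i<j\in S}(j-i)/\prod_{i\in S}(i-1)!$ is an integer. Hence the minor divided by $\Gamma_n$ has Gauss valuation at least
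\[
 \sum_j(b_{i_j}-b_j)-2v(\ell!)\geq\max\Bigl\{(p-2)\ell,\ \frac{(p-1)^2}p\ell-n\Bigr\}-(\ell-1)
\]
for $\ell\geq1$. This proves (1).

Put $P_i=\prod_{d=i}^{2i-1+a_i}(y-d)$ and $Q_i=\kappa_i/P_i$. The squared binomial in $\kappa_i$ has double zeros at the integers in $[i,2i-2]$. The description of $\lambda_i$ in the proof of Proposition~\ref{prop:Gamma} now gives $Q_i\in E\langle y\rangle$ and
\[
 P_i(d)=0\quad(u_d<i\leq d),\qquad Q_j(d)=0\quad(d-u_d<j\leq d).
\]
Our matrix is diagonally conjugate to $\cU=(P_iQ_j/(y+1-i-j))$. If $i+j-1=d$, then either $i>u_d$ or $j>d-u_d$. So the entries of $\cU$ lie in $E\langle y\rangle$.

For $u_d<i\leq d-u_d$, the only nonzero entry in row $i$ of $\cU(d)$ is in column $i^*=d+1-i$. If $i=i^*$, this entry is $\lambda_i(d)=\sigma_d$. If $a=i^*-i>0$, then $\cU_{ii^*}\cU_{i^*i}=\kappa_i\kappa_{i^*}/Y^2$. At $Y=0$ we have $x_ix_{i^*}=-a^2$, and $\lambda_i\lambda_{i^*}=-\sigma_d^2$ by Lemma~\ref{lem:theta}(2). Also
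\[
 \binom{y-i}{i-1}\binom{y-i^*}{i^*-1}=\pm\frac Ya+O(Y^2).
\]
Therefore $\cU_{ii^*}(d)\,\cU_{i^*i}(d)=\sigma_d^2$. Each pair $\{i,i^*\}$ thus supplies left eigenvectors for both $\sigma_d$ and $-\sigma_d$. Every truncation of size at least $d$ has a determinant that is Steinberg at $d$, and (2) follows by passing to the limit.

Multiplying row $i$ by $X^{2i-1-d}$, for any $X\neq0$, changes neither these products nor the central entry. It multiplies $\hat c_{n,\ell}$ by $X^{n^2-nd+2\ell}$. Taking the coefficient of $X^f$ in a sufficiently large truncation proves (3).
\end{proof}

\section{Polar parts and vertices of the Newton polygon}

We define a lattice $\cM_n\subset E\langle y\rangle$ by bounds on the partial fraction expansion of $\varphi/\Gamma_n$. We then show that vanishing conditions propagate these bounds, and that $\cM_n$ lies on or above the ghost polygon.

\begin{notation}
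A \emph{term} is a triple $(n,d,b)$ with $1\leq b\leq m_n(d)$. We write $K=|2n-d|$ and call $J=K+2b\leq D_d$ its \emph{level}. Every $\varphi\in E\langle y\rangle$ has a unique expansion
\begin{equation}\label{eq:ML}
 \frac\varphi{\Gamma_n}=h+\sum_{(n,d,b)}\frac{A_{d,b}}{(y-d)^b},\qquad h\in E\langle y\rangle .
\end{equation}
We call $h$ the \emph{regular part} of $\varphi$. Put
\[
 \rho^d(K,J)=\rho_{K+2}^d+\rho^d_{K+4}+\cdots+\rho^d_J,\qquad W^0(n,d,b)=\rho^d(K,J)-\lfloor J/9\rfloor .
\]
\end{notation}

Since $\rho_L\geq\nu(L-1)$ and $J\leq2b(K+b)$, we have
\begin{equation}\label{eq:Wzero}
 W^0\geq\nu b(K+b)-\lfloor J/9\rfloor\geq(\nu-\tfrac29)\,b(K+b).
\end{equation}
In particular the integer $W^0$ is at least $\nu$.

\begin{lemma}\label{lem:far}
Let $(n,d',b)$ be a term of level $J'$, and write $W^0=W^0(n,d',b)$. Let $d\neq d'$, $L=|2n-d|$ and $g=v(d-d')$.
\begin{enumerate}[label=(\arabic*)]
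\item We have $W^0-bg\geq-\lfloor L/9\rfloor$. If $W^0<bg$, then $J'<L$ and $g\leq\tau_L$.
\item If $L\geq2$ and $g>\tau_L$, then $W^0-bg\geq(g-\tau_L)L/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=|2n-d'|$, so that $p^g\leq K+L$.

For (1), suppose that $W^0<bg$. Then $K+b<9g/7$ by \eqref{eq:Wzero}, so $J'<3g$ and $L\geq p^g-2g$. If $g\leq2$, then $W^0\geq b(K+b)$. This forces $g=2$, $K=0$ and $b=1$, so that $L\geq9$ and $bg-W^0\leq1$. If $g\geq3$, the integer $bg-W^0$ is at most $b(g-7b/9)\leq9g^2/28$, and
\[
 \lfloor9g^2/28\rfloor\leq\lfloor(3^g-2g)/9\rfloor\leq\lfloor L/9\rfloor .
\]
In both cases $L\geq3g>J'$ and $L-1\geq p^{g-1}$.

For (2), use $p^{\tau_L}\geq L$. It gives $K\geq(3^{g-\tau_L}-1)L\geq2(g-\tau_L)L$, and also $K\geq\frac23p^g\geq2g$. Hence $W^0-bg\geq7K/9-K/2\geq(g-\tau_L)L/2$.
\end{proof}

\begin{definition}\label{def:lattice}
For $1\leq J\leq D_d$ with $J\equiv d\pmod2$, put $n_\pm=(d\pm J)/2$. We define integers $\epsilon(d,J)$ and $W$ by recursion on $J$. Let $\epsilon(d,J)$ be the largest of $0$ and the numbers
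\[
 b'\,v(d-d')-W(n_-,d',b'),
\]
where $(n_-,d',b')$ runs over the terms of level less than $J$ with $d'\neq d$. For a term $(n,d,b)$ of level $J$, put
\[
 W(n,d,b)=\rho^d(K,J)-\epsilon(d,J).
\]
Let $\cM_n$ be the closed $\cO$-module of those $\varphi\in E\langle y\rangle$ for which, in \eqref{eq:ML}, $\vG(h)\geq0$ and $v(A_{d,b})\geq W(n,d,b)$ for all terms.
\end{definition}

By Lemma~\ref{lem:far}(1) and induction, $\epsilon(d,J)\leq\lfloor J/9\rfloor$ and $W\geq W^0$. The same lemma shows that dropping the restriction on the level does not change the maximum. Since $W\geq\nu$, a function with the required polar bounds satisfies $\varphi/\Gamma_n\equiv h\pmod{p^\nu}$. For such a function, $\vG(h)\geq0$ is equivalent to $\vG(\varphi)\geq B(n)$.

In the next two lemmas we fix $d$ and $J$ as in Definition~\ref{def:lattice}, and an index $n$ of height $K\leq J$. Put $b=(J-K)/2$. For a function $\varphi$ attached to an index $n'$, let $[\varphi]_{n'}$ be the coefficient of $Y^{-b}$ in $\varphi\mu^{-n'}/\Gamma_n^\circ$. Thus $[\varphi]_n=A_{d,b}$ if $b\geq1$, and $[\varphi]_n$ is the constant Laurent coefficient of $\varphi/\Gamma_n$ if $b=0$.

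\begin{lemma}\label{lem:transfer}
Let $\varphi\in\cM_{n'}$, where $n'$ has height $L$.
\begin{enumerate}[label=(\arabic*)]
\item If $L>J$, then $v([\varphi]_{n'})\geq\rho(K,J)+1$.
\item If $n'=n_-$, then $v([\varphi]_{n'})\geq\rho(K,J)-\epsilon(d,J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=(L-J)/2$ and $\Theta=\theta_{J+2}^\pm\cdots\theta_L^\pm$, with the sign given by the side of $n'$. By Lemma~\ref{lem:theta}(2),
\[
 \Gamma_{n'}^\circ/\Gamma_n^\circ=\vartheta\,Y^{-b}\,\psi\,\Theta ,
\]
where $v(\vartheta)=\rho(K,J)$, $\psi(0)=1$, and $v_t(\psi)\geq0$ for $t\geq e_J$. So $[\varphi]_{n'}$ is $\vartheta$ times the constant coefficient of $\psi\Theta\varphi/\Gamma_{n'}$. We expand $\varphi/\Gamma_{n'}$ as in \eqref{eq:ML}. For each summand $F$, the constant coefficient of $\psi\Theta F$ has valuation at least $v_t(\Theta)+v_t(F)$, for any $t\geq e_J$.

For an integer $\tau\geq\tau_L$ and $t=\max\{e_J,\tau\}$, Lemma~\ref{lem:theta}(1) gives $v_t(\theta_{L'}^\pm)\geq L'-1-\tau$ for $J<L'\leq L$. Hence
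\begin{equation}\label{eq:Theta}
 v_t(\Theta)\geq q(L-q-\tau).
\end{equation}
If $q\geq1$, then $L-q\geq\lfloor L/2\rfloor+1\geq\tau_L+1$, and \eqref{eq:tau} yields
\begin{equation}\label{eq:gain}
 q(L-q-\tau_L)\geq L-1-\tau_L\geq1+\lfloor L/9\rfloor .
\end{equation}

Take first $\tau=\tau_L$, so that $t\leq e_L$. The regular part has $v_t\geq0$. A polar summand at $d$ itself, of level $J'\geq3$, has
\[
 v_t\geq\sum_{L<L'\leq J'}(\rho_{L'}-e_{L'})-\lfloor J'/9\rfloor\geq1,
\]
by Lemma~\ref{lem:theta}(2) and \eqref{eq:tau}. A polar summand at $d'\neq d$ with $g=v(d-d')\leq\tau_L$ has $v_t\geq-\lfloor L/9\rfloor$, by Lemma~\ref{lem:far}(1). If $q\geq1$, each of these contributes valuation at least one, by \eqref{eq:gain}.

If $q\geq1$ and $g>\tau_L$, take $\tau=g$ instead. This lowers \eqref{eq:Theta} by $q(g-\tau_L)$. By Lemma~\ref{lem:far}(2), the summand has $v_t$ at least that large. This proves (1).

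In (2) we have $\Theta=1$. The polar summands at $d$ contribute valuation at least one, as above. The other summands contribute their values at $d$, whose valuations are at least $-\epsilon(d,J)$ by definition.
\end{proof}

\begin{lemma}\label{lem:relation}
Let $\Phi=\sum\varphi_{n'}(-T)^{n'}$, and assume $n\neq n_-$.
\begin{enumerate}[label=(\arabic*)]
\item If $\Phi$ is Steinberg at $d$, then $[\varphi_n]_n$ is a convergent $\Z$-linear combination of the $[\varphi_{n'}]_{n'}$ with $n'\leq n_-$ or $n'>n_+$. If $J=2$ and $K=0$, only indices of height at least $4$ are needed.
\item If $\Phi$ has degree at most $n$ in $T$ and vanishes to order at least $n-u_d$ at $(d,1/\sigma_d)$, then $[\varphi_n]_n$ is a $\Z$-linear combination of the $[\varphi_{n'}]_{n'}$ with $n'\leq n_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $Y^{-b}$ in $\Phi(y,X/\mu)/\Gamma_n^\circ$ is the entire function
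\[
 F(X)=\sum_{n'}[\varphi_{n'}]_{n'}(-X)^{n'}.
\]
It involves only the Taylor coefficients of $\Phi(y,X/\mu)$ in $Y$ of order at most $m_n(d)-b=(D_d-J)/2$. So $F$ is divisible by $Q=(1-X)^{\lceil J/2\rceil}(1+X)^{\lfloor J/2\rfloor}$ in case (1), and by $Q=(1-X)^{n-n_-}$ in case (2).

The extreme coefficients of $Q$ are $\pm1$. Hence any $\deg Q$ consecutive powers of $X$ form a $\Z$-basis of $\Z[X]/(Q)$. Use the exponents in $(n_-,n_+]$ in case (1), and those in $(n_-,n]$ in case (2). If $Q=1-X^2$, then the coefficients of $F$ whose index has the parity of $n$ add up to zero. This gives the last assertion of (1).
\end{proof}

We call $\Phi$ \emph{admissible} if it is Steinberg at every $d$ and $\varphi_n\in\cM_n$ for every $n$. We write $h_n$ for the regular part of $\varphi_n$. The two lemmas show that an admissible series satisfies
\begin{equation}\label{eq:leveltwo}
 v(A_{d,1})\geq W(n,d,1)+1\qquad\text{for every term $(n,d,1)$ of level $2$.}
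\end{equation}

\begin{corollary}\label{cor:Gadm}
The series $\wG_\cL$ is admissible, and its regular parts satisfy
\[
 h_n\equiv\exp(p\cL n(y-n))\pmod{p^{p-2}}.
\]
\end{corollary}

\begin{proof}
We prove $\hat c_{n,\ell}\in\cM_n$ by induction on $\ell$. Given a term $(n,d,b)$, apply Lemma~\ref{lem:relation}(1) to the polynomial of Proposition~\ref{prop:cauchy}(3) that contains $\hat c_{n,\ell}$. The indices $n'$ in the resulting relation have larger height than $n$. Thus $n'^2-n'd>n^2-nd$, and they occur with smaller excess. Lemma~\ref{lem:transfer} gives the polar bound. Proposition~\ref{prop:cauchy}(1) gives the Gauss bound.

Now sum over $\ell$. Division with remainder by $\prod_d(y-d)^{m_n(d)}$ shows that $\vG(h)\geq\vG(\varphi/\Gamma_n)$ in \eqref{eq:ML}. So the congruence also follows from Proposition~\ref{prop:cauchy}(1).
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $\Phi$ be admissible and $n\geq1$, and suppose that $\varphi_{n'}\in p\cM_{n'}$ for all $n'<n$. Then:
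\begin{enumerate}[label=(\arabic*)]
\item all polar coefficients of $\varphi_n$ satisfy $v(A_{d,b})\geq W(n,d,b)+1$;
\item $h_n(2n-1)\in p\cO$;
\item $h_n(2n-2)\in p\cO$ if $n\geq3$, or if $n=2$ and $s\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In Lemma~\ref{lem:relation}(1), the index $n_-$ gains one by hypothesis. The other indices gain one by Lemma~\ref{lem:transfer}(1). This proves (1).

For (2) and (3), use the same argument with $b=0$, $n=n_+$ and $J=1$ or $2$. The condition $J\leq D_d$ holds for $d=2n-1$ because $D_d$ is odd. For $d=2n-2$ it is the inequality $2n-3-s\leq(p+1)(n-2)$, which holds in the stated cases. We find that the constant Laurent coefficient of $\varphi_n/\Gamma_n$ at $d$ lies in $p\cO$. By (1) and Lemma~\ref{lem:far}(1), so does the value at $d$ of each polar summand at $d'\neq d$.
\end{proof}

We turn to the Newton polygon. Let $y\in\cO_{\Cp}$ not be a positive integer, and put
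\[
 \delta(n)=v(\Gamma_n(y))-N_y(n)\geq0 .
\]

\begin{lemma}\label{lem:chord}
Let $(n,d,b)$ be a term of level $J$.
\begin{enumerate}[label=(\arabic*)]
\item If $t=v(y-d)>e_J$, then
\[
 \delta(n)\geq bt-\rho(K,J)+\min\{\delta(n_-),\delta(n_+)\},
\]
with strict inequality if $n$ is a vertex.
\item Let $t\leq e_J$ be real. Let $0\leq b_0<b$ be maximal such that $b_0=0$ or $e_{K+2b_0}<t$. Then
\[
 W(n,d,b)-bt\geq\rho(K,K+2b_0)-b_0t ,
\]
with strict inequality if $J\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), Lemma~\ref{lem:theta}(2) gives $v(\theta_L^\pm(y))=\rho_L-t$ for $L\leq J$. Hence
\[
 v(\Gamma_{n_\pm}^\circ(y))=v(\Gamma_n^\circ(y))+\rho(K,J)-bt .
\]
The function $n'\mapsto N_y(n')-n'v(\mu(y))$ is convex. Its value at $n$ is at most the larger of its values at $n_\pm$, and strictly less if $n$ is a vertex. This is the assertion.

In (2), each height $L$ with $K+2b_0<L\leq J$ has $e_L\geq t$, and so $\rho_L-t\geq L-1-\tau_L\geq0$. If $J\geq3$, then \eqref{eq:tau} shows that $\rho_J-t>\epsilon(d,J)$. If $J=2$, then $\epsilon(d,J)=0$.
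\end{proof}

\begin{lemma}\label{lem:epsilon}
Let $d,J$ be as in Definition~\ref{def:lattice}. Let $\bar d\geq d$ have the parity of $d$, and suppose that $v(\bar d-d)$ and $v(y-d)$ both exceed $e_J^d$. Then
\[
 \delta\bigl((\bar d\pm J)/2\bigr)\geq\epsilon(d,J).
\]
\end{lemma}

\begin{proof}
We use induction on $J$, and we may assume that $\epsilon(d,J)>0$. Choose a term $(n_-,d',b')$ realizing the maximum, with $b'$ minimal. Let $K'=|2n_--d'|$, let $J'<J$ be its level, and put $g=v(d-d')$. Lemma~\ref{lem:far}(1) gives $g\leq\tau_J\leq e_J^d$. We also have $g>e_{J'}^{d'}$, since otherwise Lemma~\ref{lem:chord}(2) with $t=g$ would contradict positivity or minimality. Finally $d'<d$, because $K'<J$.

Fix a sign, and put $\bar n=(\bar d\pm J)/2$ and $\bar d'=\bar d\pm(d-d')$. Then
\[
 |2\bar n-\bar d'|=K',\qquad \bar d'\geq d',\qquad \bar d'\equiv d'\pmod{2p^g},\qquad v(y-d')=v(y-\bar d')=g .
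\]
In particular $R_{\bar d'}\equiv R_{d'}\pmod{p^g}$. Since $g>e_{J'}^{d'}$, the numbers $e_L$ and $\rho_L$ with $L\leq J'$ are the same for $d'$ and $\bar d'$. So $J'\leq D_{\bar d'}$, and $(\bar n,\bar d',b')$ is a term.

The induction hypothesis gives $\delta((\bar d'\pm J')/2)\geq\epsilon(d',J')$ for both signs. Lemma~\ref{lem:chord}(1) now gives
\[
 \delta(\bar n)\geq b'g-\rho^{d'}(K',J')+\epsilon(d',J')=\epsilon(d,J).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:vertices}
Let $y\in\cO_{\Cp}$.
\begin{enumerate}[label=(\arabic*)]
\item Every $\varphi\in\cM_n$ satisfies $v(\varphi(y))\geq N_y(n)$.
\item If $\Phi$ is admissible and $n$ is a vertex of $N_y$, then $\varphi_n(y)/\Gamma_n(y)\equiv h_n(y)\pmod\fm$.
\end{enumerate}
In particular $\wG_\cL(y,-)$ has Newton polygon $N_y$.
\end{theorem}

\begin{proof}
The bound $v(\Gamma_n(y))\geq B(n)$ is uniform in $y$ and superlinear in $n$. So each $N_y(n)$ is continuous in $y$, and being a vertex is an open condition. We may therefore assume that $y$ is not a positive integer.

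Let $(n,d,b)$ be a term and $t=v(y-d)$. We claim that $W(n,d,b)-bt\geq-\delta(n)$. If $t>e_J$, this follows from Lemma~\ref{lem:chord}(1) and Lemma~\ref{lem:epsilon} with $\bar d=d$, and it is strict at a vertex. If $t\leq e_J$, use Lemma~\ref{lem:chord}(2), followed by Lemma~\ref{lem:chord}(1) for $(n,d,b_0)$ when $b_0\geq1$. The inequality is then strict unless $J=2$.

The claim proves (1). At a vertex we have $\delta(n)=0$. The strict inequalities and \eqref{eq:leveltwo} then show that every polar summand takes a value in $\fm$. This proves (2). The last assertion follows from Corollary~\ref{cor:Gadm}.
\end{proof}

\section{The \texorpdfstring{$U_p$}{Up}-operator and the refined local ghost theorem}

Until Section~\ref{sec:proof}, $H$ is primitive with sign $1$ and generator $\be$. Put $\tilde z=p^{1/2}z$, and let $U$ be the matrix of $U_p$ in the basis $\tilde z^{a_i}$. Its $(i,j)$-entry is the coefficient of $\tilde z^{a_i}$ in $U_p\tilde z^{a_j}$. Its principal minors are the same as in the basis $z^{a_i}$.

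\subsection{The estimate at the Gauss point}

\begin{proposition}\label{prop:gauss}
The $j$-th column of $U$ lies in $p^{a_j/2}\cO\langle y\rangle$, and every $n\times n$ minor has Gauss valuation at least $B(n)$. If $y\in\Z_p$, the $i$-th row of the matrix of $U_p$ in the basis $z^{a_i}$ is divisible by $p^{a_i}$.
\end{proposition}

\begin{proof}
Put $Z=pz$. By \eqref{eq:Up}, $U_pz^m$ is a coefficientwise limit of $\cO$-linear combinations of series $z^m|\sg$ with $\sg=\mat{p\alpha}\beta{p\gamma}\delta$, where $\alpha,\beta,\gamma\in\Z_p$ and $\delta\in\Z_p^\times$. With $c=\gamma/\delta$, we have
\[
 \frac{\alpha Z+\beta}{\gamma Z+\delta}\in\Z_p+\Z_p\,\frac Z{1+cZ}.
\]
So $z^m|\sg$ is an $\cO\langle y\rangle$-linear combination of the series $Z^l(1+cZ)^{r-l}$. If $y\in\Z_p$, these lie in $\Z_p[\![Z]\!]$, which proves the last assertion.

We now work over the completion of $E(y)$ for $\vG$. The falling factorials $(r)_m=r(r-1)\cdots(r-m+1)$ are units there. The diagonal operator $\mathcal B:Z^m\mapsto Z^m/(r)_m$ satisfies
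\[
 \mathcal B\bigl(Z^l(1+cZ)^{r-l}\bigr)=Z^l\exp(cZ)/(r)_l .
\]
Introduce a variable $Z_1$ by $Z=\sum_{j\geq0}Z_1^{p^j}/p^j$. The series $\sum\alpha_mZ_1^m$ with $\vG(\alpha_m)\geq-\lfloor m/p\rfloor$ form a ring, closed under coefficientwise limits. It contains $Z$. It also contains $\exp(cZ)$, which is the $c$-th power of the Artin--Hasse series and so lies in $\Z_p[\![Z_1]\!]$. The substitution preserves exponents modulo $p-1$. Hence
\[
 \mathcal B\,U_pz^{a_j}=\sum_i\alpha_{ij}Z_1^{a_i},\qquad \vG(\alpha_{ij})\geq-\lfloor a_i/p\rfloor .
\]
Put $\tilde z_1=Z_1/p^{1/2}$. Since $(p^j-1)/2\geq j$, we have $\tilde z\in\tilde z_1(1+\tilde z_1^{p-1}\Z_p[\![\tilde z_1^{p-1}]\!])$. The inverse substitution has the same form. It follows that $U$ is an integral lower triangular matrix times the matrix $(p^{(a_i+a_j)/2}\alpha_{ij})$.

The $(i,j)$-entry of the latter has valuation at least $(a_i/2-\lfloor a_i/p\rfloor)+a_j/2$. Both summands are nonnegative and nondecreasing in their index. The Cauchy--Binet formula gives the bound $B(n)$.
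\end{proof}

\begin{lemma}\label{lem:iwahori}
Let $\xi\in\mathfrak J$ be invariant under conjugation by $\Delta$. Its matrix in the basis $\tilde z^{a_i}$ has entries in $p\,\cO\langle y\rangle$, and each row tends to zero.
\end{lemma}

\begin{proof}
For $\sg=\mat\alpha\beta{p\gamma}1\in I_1$ we have
\[
 \tilde z^m|\sg=\chi(\det\sg)^{-1}(1+p^{1/2}\gamma\tilde z)^{r-m}(\alpha\tilde z+p^{1/2}\beta)^m .
\]
The contribution involving $\gamma^i\beta^j$ has degree $m+i-j$ and Gauss valuation at least $(i+j)/2-v(i!)\geq j/2$. If $i\equiv j\pmod{p-1}$ and $(i,j)\neq(0,0)$, this bound is a positive integer. The contribution with $i=j=0$ is $\equiv\tilde z^m\pmod p$. So the entries of $\sg-1$ between the degrees $a_i$ have the stated properties, uniformly in $\sg$. The lemma follows by linearity and continuity.
\end{proof}

\subsection{The \texorpdfstring{$p$}{p}-stabilization of classical forms}

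\begin{proposition}\label{prop:classical}
The matrix $U(d)$ is block upper triangular, and its upper left $d\times d$ block is $\sigma_d\,\mathsf J(1-\Tr)$. Here $\mathsf J$ is the antidiagonal permutation matrix, and $\Tr$ is $p+1$ times an idempotent of rank $u_d$. Consequently:
\begin{enumerate}[label=(\arabic*)]
\item $C_H$ is Steinberg at $d$;
\item there is a matrix $\mathsf L_d$ over $\cO$ such that $U(d)-\sigma_d\mathsf L_d$ has rank at most $u_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
The classical forms, namely those with values in $V$, are stable under $U_p$. They are spanned by the first $d$ basis vectors. On them define
\[
 (\Tr\phi)(h)=\phi(h)+\sum_j\phi(hk_j^{-1})|k_j,\qquad (\mathrm{AL}\,\phi)(h)=\phi(h\Pi)|\Pi .
\]
The first operator is the trace from $\Iw$ to $K_p$. As in \cite[Proposition~3.5]{LTXZ2}, formula \eqref{eq:Up} reads $U_p=\mathrm{AL}\circ(\Tr-1)$. By \eqref{eq:classical}, $\tilde z^m|\Pi=(-1)^sp^R\tilde z^{r-m}$. Since $\be\Pi=-\be$ and $r-a_i=a_{d+1-i}$, we obtain $\mathrm{AL}=-\sigma_d\mathsf J$.

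The $1$- and $(-1)$-eigenspaces of $\mathsf J$ have dimensions $\lceil d/2\rceil$ and $\lfloor d/2\rfloor$. Intersecting them with $\ker\Tr$ gives eigenvectors of $U(d)$ for $\pm\sigma_d$, in the numbers required for (1). They are also eigenvectors of every truncation of size at least $d$.

For (2), let $\mathsf L_d$ be $\mathsf J$ on the classical block and $U(d)/\sigma_d$ elsewhere. It is integral by Proposition~\ref{prop:gauss}, because $a_j>2R$ for $j>d$.
\end{proof}

The factor $(-1)^s=\chi(-1)$ in $\sigma_d$ does not appear in \cite[Lemma~5.4]{Wang}. It has no effect on slopes, but it matters for eigenvalues.

\subsection{Control of minors}

\begin{theorem}\label{thm:minors}
Every $n\times n$ minor of $U$ lies in $\cM_n$. In particular $C_H$ is admissible.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Fix row and column sets of size $n$, and a term $(n,d,b)$. Let $\Phi=\sum\varphi_{n'}(-T)^{n'}$ be the corresponding minor of $\mathsf L_d-TU(y)$. Then $\varphi_n$ is the given minor of $U$. For $n'<n$, the function $\varphi_{n'}$ is an $\cO$-linear combination of minors of $U$ of size $n'$, so it lies in $\cM_{n'}$.

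By Proposition~\ref{prop:classical}(2), $\Phi$ vanishes to order at least $n-u_d$ at $(d,1/\sigma_d)$. Lemmas~\ref{lem:relation}(2) and~\ref{lem:transfer} give $v(A_{d,b})\geq W(n,d,b)$. The Gauss bound is Proposition~\ref{prop:gauss}. Finally, $c_n$ is a convergent sum of principal minors, and $\cM_n$ is closed.
\end{proof}

\subsection{Comparison with the refined ghost series}

\begin{proposition}\label{prop:primitive}
\begin{enumerate}[label=(\arabic*)]
\item For every $\cL\in\cO$ and every $n$, we have $c_n-\hat c_n\in p\cM_n$.
\item If $p\geq5$ and $\cL$ is the constant in Theorem~\ref{thm:main}(3), then $c_n-\hat c_n\in p^2\cM_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The regular parts.}
Let $h_n$ be the regular part of $c_n$. By \eqref{eq:integral} and Weierstrass division, $c_n=q_ng_n+r_n$ with $q_n\in\cO[\![w]\!]$ and $\deg r_n<\deg g_n$. The polynomial $p^{-B(n)}g_n$ is monic and integral in $w/p$. So the Gauss norm of $r_n/g_n$ is the distance from $c_n/g_n$ to $E\langle y\rangle$. By Theorem~\ref{thm:minors} and Proposition~\ref{prop:Gamma}, it follows that $\vG(r_n/g_n)\geq\nu$. Therefore
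\[
 h_n\equiv q_n\,g_n/\Gamma_n\pmod{p^\nu}.
\]
Thus $h_n\in\cR_1$, and $h_n\in\cR_2$ if $p\geq5$. By Corollary~\ref{cor:Gadm}, the same is true for the regular parts of $\wG_\cL$.

\emph{The congruence modulo $p$.}
The series $C_H-\wG_\cL$ is admissible and has constant term zero. Its regular parts are constant modulo $p$. Corollary~\ref{cor:rigid}(1)--(2) and induction on $n$ prove (1).

\emph{The congruence modulo $p^2$.}
Let $p\geq5$. Choose $\cL=\cL(s)\in\cO$ such that $h_1-p\cL y$ is constant modulo $p^2$. By (1), the series $\Phi=(C_H-\wG_\cL)/p$ is admissible. Its regular parts are polynomials of degree at most one modulo $p$, and the first of them is constant modulo $p$. A polynomial of degree at most one that vanishes modulo $p$ at two consecutive integers is zero modulo $p$. Hence Corollary~\ref{cor:rigid} proves $\varphi_n\in p\cM_n$ by induction, once we supply the missing condition at $y=2$ in the case $n=2$, $s=0$.

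In that case $u_2=1$ and $\sigma_2^2=p^{p-1}$. By Proposition~\ref{prop:classical}, the classical block of $U(2)$ has determinant $p^p$. In the basis $z^{a_i}$, the remaining rows are divisible by $p^{2p-2}$, so $c_2(2)\equiv p^p\pmod{p^{p+2}}$. Formula \eqref{eq:lambda} gives $\Gamma_2(2)=p^p$.

The poles of $\hat c_2/\Gamma_2$ are simple and lie at $4,\ldots,p+2$. Only $p+2$ is congruent to $2$ modulo $p$, and there $W\geq3$ by \eqref{eq:Wzero}. At the other poles $W\geq2$. Corollary~\ref{cor:Gadm} therefore gives $\hat c_2(2)/\Gamma_2(2)\equiv1\pmod{p^2}$. So $\varphi_2(2)/\Gamma_2(2)\in p\cO$. The polar summands of $\varphi_2/\Gamma_2$ take values in $p\cO$ at $y=2$, by the same bounds. Hence its regular part vanishes modulo $p$ at $2$, as required.

In particular
\begin{equation}\label{eq:hone}
 h_1\equiv1+p\cL(s)(y-1)\pmod{p^2}.
\end{equation}

\emph{Independence of $s$.}
For $s=0$ we have $h_1=c_1$, so $\cL(0)$ is congruent modulo $p$ to the constant in the theorem. The argument above uses only the class of $\cL$ modulo $p$. It remains to prove $\cL(s)\equiv\cL(0)\pmod p$ for $1\leq s\leq p-2$.

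Consider the weight $r=s$ on the components $s$ and $0$. The corresponding points are $y=1-s/(p-1)$ and $y=1+s/(p-1)$. On each component, the forms with values in $E[z]^{\leq r}$ make up a line stable under $U_p$. Let $\alpha_s$ and $\alpha_0$ be the eigenvalues.

Let $\GL_2(\Q_p)$ act on $E[z]^{\leq r}$ by \eqref{eq:classical}, with $\chi$ replaced by $\langle\cdot\rangle^{r/2}$. The two lines then consist of the $I_1$-equivariant maps with torus characters $\omega^{-s}\times1$ and $1\times\omega^{-s}$. They are interchanged by $\mathrm{AL}$ and by $\mathsf T:\phi\mapsto\sum_j\phi(\cdot\,k_j^{-1})|k_j$, and $U_p=\mathrm{AL}\circ\mathsf T$. We have $\mathrm{AL}^2=p^s$. Since the two torus characters differ, the quadratic relation in the Hecke algebra of $\GL_2(\mathbb F_p)$ gives $\mathsf T^2=p$. Hence
\begin{equation}\label{eq:AL}
 \alpha_s\alpha_0=p^{s+1}.
\end{equation}

At the first point put $x=x_1=-s/(p-1)$. Then $px+j=x+j-s$, so the product \eqref{eq:lambda} telescopes to $\lambda_1=p^s(x-s)/x=p^{s+1}$. The poles of $c_1/\Gamma_1$ are simple and lie at $2,\ldots,s+1$. We have $v(y-d)=0$ for $2\leq d\leq s$, and $v(y-s-1)=1$. Every residue has valuation at least $2$. The residue at $s+1$ has valuation at least $3$, by \eqref{eq:Wzero} if $s\geq2$ and by \eqref{eq:leveltwo} if $s=1$. So $c_1/p^{s+1}\equiv h_1\pmod{p^2}$ at this point.

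By Proposition~\ref{prop:gauss}, $c_1\equiv\alpha_s\pmod{p^{s+p-1}}$ at the first point, and $c_1\equiv\alpha_0\pmod{p^{p-1}}$ at the second. Now \eqref{eq:hone} and \eqref{eq:AL} give
\[
 \Bigl(1-\frac{ps}{p-1}\cL(s)\Bigr)\Bigl(1+\frac{ps}{p-1}\cL(0)\Bigr)\equiv1\pmod{p^2}.
\]
This proves $\cL(s)\equiv\cL(0)\pmod p$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

We now allow arbitrary multiplicity and signs.

\begin{lemma}\label{lem:reduction}
There are primitive Steinberg modules $H_1,\ldots,H_M$, independent of $s$ and with signs $\eta_1,\ldots,\eta_M$, such that $C_H$ and $\prod_jC_{H_j}$ agree to precision $2$ at every $y\in\cO_{\Cp}$.
\end{lemma}

\begin{proof}
Identify $H$ with $P^{\oplus M}$ as a $K_p$-module. Let $\be_j$ be the copies of a $\Delta$-fixed generator $\be$ of $P$, and let $\be_j'$ be a basis as in Proposition~\ref{prop:basis}. After changing the identification by an element of $\GL_M(\cO)$, we have
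\[
 \be_j'=\be_j+\sum_l\be_l\xi_{lj},
\]
with $\xi_{lj}\in\mathfrak J$ invariant under $\Delta$.

Let $\Pi_0$ be the action with $\be_j\Pi_0=-\eta_j\be_j$, and let $U_0$ be the resulting matrix of $U_p$. It is block diagonal, and its blocks are, up to sign, the matrix of a primitive module with sign $1$. By Theorems~\ref{thm:minors} and~\ref{thm:vertices}(1) and convexity, every $n\times n$ minor of $U_0(y)$ has valuation at least $M\,N_y(n/M)$.

The map $\Psi(h)=h\Pi\Pi_0$ is an $\Iw$-automorphism of $H$. By \eqref{eq:Up}, the matrix of $U_p$ for $H$ is $\Psi^*U_0$, where $\Psi^*\phi=\phi\circ\Psi$. We have $\Psi=\Xi'\circ\Xi^{-1}$, where
\[
 \Xi(\be_j)=\be_j+\sum_l\be_l\xi_{lj},\qquad
 \Xi'(\be_j)=\be_j+\sum_l\eta_j\eta_l\,\be_l\xi_{lj}^\Pi .
\]
By Lemma~\ref{lem:iwahori}, $\Psi^*\equiv1\pmod p$. Moreover, its $j$-th diagonal block is congruent modulo $p^2$ to the matrix of $1+\xi_{jj}^\Pi-\xi_{jj}$. Let $H_j$ be $P$ with generator $\be(1+\xi_{jj})$ and sign $\eta_j$. The corresponding matrix $\Psi_j^*$ satisfies the same congruence.

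The Cauchy--Binet formula gives
\[
 c_n=\sum_{S,S'}\det\Psi^*(S\times S')\,\det U_0(S'\times S).
\]
This sum converges, because the rows of $\Psi^*$ tend to zero and the $j$-th column in each block of $U_0$ is divisible by $p^{a_j/2}$. Only pairs $S,S'$ with the same number of elements in each block contribute.

Since $\Psi^*\equiv1\pmod p$, its minor vanishes modulo $p^2$ unless $S$ and $S'$ differ in at most one element. For the contributing pairs, that minor therefore depends modulo $p^2$ only on the diagonal blocks of $\Psi^*$. Replacing $\Psi^*$ by $\bigoplus_j\Psi_j^*$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The disc $v(w)\geq1$.}
Changing the sign of a primitive module replaces $T$ by $-T$. By convexity of $N_y$, agreement to a given precision passes from primitive factors to their product. So Lemma~\ref{lem:reduction}, Proposition~\ref{prop:primitive} and Theorem~\ref{thm:vertices}(1) prove (2) and (3) on this disc. Each $\wG_0(y,\pm T)$ has Newton polygon $N_y$, so (1) follows as well.

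\emph{The region $v(w)<1$.}
Write $n=M(i-1)+l$ with $0\leq l<M$, and put $B=MB(i-1)+lb_i$. At points $y$ whose residue lies outside $\mathbb F_p$, the polygon $N_y$ has the strictly increasing slopes $b_1,b_2,\ldots$. The congruence just proved and Proposition~\ref{prop:cauchy}(1) therefore give
\[
 c_n\equiv\iota\,\Gamma_{i-1}^{M-l}\Gamma_i^l\pmod{p^{B+1}},
\]
where $\iota$ is the integer $(\eta_1\cdots\eta_M)^{i-1}$ times the $l$-th elementary symmetric function of the signs.

Write $c_n=\sum_jc_{n,j}w^j$ with $c_{n,j}\in\cO$. The congruence implies $v(c_{n,j})\geq B-j$. It also identifies $c_{n,B}$ modulo $p$ with the coefficient of $(w/p)^B$ in $\iota\,\Gamma_{i-1}^{M-l}\Gamma_i^l/p^B$. Modulo $p$, each $x_j$ is $-w/p$ plus a constant. By \eqref{eq:lambdafactor} and Wilson's theorem, the reduction of $\lambda_j/p^{b_j}$ is a rational function of $w/p$ of degree $b_j$, with leading coefficient $\beta_j/w^{b_j}$.

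The coefficient of $(-T)^n$ in $\prod_{j,j'}(1-\eta_j\beta_{j'}T)$ is $\iota(\beta_1\cdots\beta_{i-1})^M\beta_i^l$ plus higher powers of $w$. Its difference from $c_n$ therefore has valuation at least
\[
 Bv(w)+\min\{v(w),1-v(w)\}.
\]
Since $v(g_n(w))=B(n)v(w)$ in this region, (1) and (2) follow.

\emph{Optimality.}
We may assume that the sign is $1$. Put $\sg=\mat{\exp(p)}001$ and $\xi=c(\sg-1)$. Let $H'$ be the $K_p$-module $H$ with generator $\be(1+\xi)$ and sign $1$. The two actions of $\Pi$ agree modulo $c$.

We have $\sg^\Pi=\sg^{-1}$ in $\PGL_2$, and $\sg$ acts on $z^{a_i}$ by $\exp(-p\nu x_i)$. As in Lemma~\ref{lem:reduction}, the matrix for $H'$ is obtained from that for $H$ by multiplying row $i$ by
\[
 1+\frac{c\,(\exp(p\nu x_i)-\exp(-p\nu x_i))}{1+c\,(\exp(-p\nu x_i)-1)} .
\]
Take $y=0$, so that $x_1=-1$. Then $v(\Gamma_1(0))=s$, whereas $v(\Gamma_n(0))\geq B(n)>ns$ for $n\geq2$. Thus $(1,s)$ is a vertex, and $v(c_1(0))=s$ by (1). For $i\geq2$ we have $v(U_{ii}(0))\geq a_i>s$, and so $v(U_{11}(0))=s$. The traces for $H$ and $H'$ therefore differ by an element of valuation exactly $s+1+v(c)$. This proves (4).
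\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eigen}]
Rescale $T$ so that a given edge is horizontal, and divide by a constant so that it lies on the axis. The two series then have integral coefficients and the same nonzero reduction. This gives the matching. If $i-1$ and $i$ are vertices, Theorem~\ref{thm:vertices}(2) shows that the corresponding reciprocal root of $\wG_0$ lies in $\lambda_i(y)(1+\fm)$. If $M=1$, the reduction has a simple nonzero root. The normalized series are congruent modulo $p$, or modulo $p^2$ in the case of (3), and Hensel's lemma gives the last assertion.
\end{proof}

\begin{remark}\label{rem:two}
The restriction to odd primes is necessary for this ghost series. For $p=2$, the projective envelope of $\St$ is free of rank one over $\cO[\![\Iw]\!]$, and the formula of Proposition~\ref{prop:basis} still defines a module for $\PGL_2(\Q_2)$. The classical weights with trivial central character have $r$ even and $d^{\Iw}=r+1$. The multiplicity $d^{\mathrm{ur}}$ is $0$ for $r=0$, is $1$ for $r=2$, and is at least $2$ for $r\geq4$. No weight satisfies $d^{\mathrm{ur}}<2<d^{\Iw}-d^{\mathrm{ur}}$, so $g_2=1$. But at a classical weight the row of $z^m$ is divisible by $2^m$, so $v(c_2)\geq1$. Bergdall and Pollack also had to modify their series at $p=2$ \cite{BP}.
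\end{remark}

\end{document}
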